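# HOW STRONGLY THE σ AND κ COUPLE TO THE CHIRAL PARTNERS OF THE π AND K FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact chiral partner of the pion field in QCD is the order parameter $\bar uu+\bar dd$. It is proved that the σ pole occurs in the propagator of this operator, and its residue is bounded on both sides. The proof uses analyticity, positivity of one Euclidean correlator and a loose upper limit on the elastic phase shift. Nothing is assumed about inelastic channels or zeros of the scalar form factor. At the dispersive pole parameters, the σ coupling lies between 0.98 and 3.2 times the corresponding pion coupling. The κ coupling lies between 0.63 and 2.0 times that of the kaon.

PACS Nos.: 11.30.Rd, 11.55.Fv, 14.40.-n

## 1. The σ Meson and the Chiral Order Parameter

### 1.1. Earlier studies of the σ as a chiral partner

In the model of Gell-Mann and Lévy [1], the σ is the quantum of the field whose vacuum expectation value breaks chiral symmetry. Whether QCD has such a state involves two questions: is there a light scalar pole, and is it an excitation of $\bar qq$?

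The first question is settled. Dispersion relations with a left-hand cut estimated from chiral perturbation theory gave evidence for both the σ and the κ [2]. Roy and Roy–Steiner equations have since fixed their positions and residues [3–6], and a recent neural-network analysis confirms the σ [7].

On the second question, Zheng's review [8] argued that the evidence is consistent with the σ being the chiral partner of the pion. It also noted that the link to the order parameter had not been proved.

The closest later work is that of Moussallam [9]. Following a suggestion of Maltman [10], he characterized the σ by its couplings to local operators, and expressed these through the pion form factors at the pole. He computed the form factors from a two-channel Omnès representation [11], which requires a truncated unitarity relation, prescribed asymptotic phases and a choice of polynomial.

These assumptions matter. Multiplying a form factor by $(1-s/s_\sigma)(1-s/s_\sigma^*)$ preserves its analyticity, its value at $s=0$ and Watson's theorem, yet makes the σ coupling vanish. Moreover, Caprini's model-independent analysis [12] reported a form factor curvature three times the two-channel value, and named zeros and inelasticity as possible causes. Such a difference would change the form factor at the σ pole by an amount of order one.

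Here the assumptions are removed. The method is that of Meiman and Okubo [13], applied to this correlator in Refs. [12, 14]. The removal of the elastic phase and the exclusion of zeros follow Ref. [15], which already gives zero-free regions for the $K\pi$ form factor. The new results are a closed-form bound that holds uniformly over all phase shifts below an envelope, the resulting limits on the σ and κ couplings, and a bound that excludes the large curvature.

### 1.2. The σ meson cannot decouple from the order parameter

We work in the isospin limit. The densities $J=\bar uu+\bar dd$ and $P^a=\bar q\,i\gamma_5\tau^aq$ obey

$$[Q_5^a,P^b]=-i\delta^{ab}J,\qquad [Q_5^a,J]=iP^a ,$$

so they form an exact linear multiplet. In the same way $J=\bar su$ is the partner of $\bar s\,i\gamma_5u$. The pseudoscalar propagators have poles with residues $G_\pi^2$ and $G_K^2$, where

$$G_\pi=\frac{F_\pi m_\pi^2}{\hat m},\qquad G_K=\frac{\sqrt2F_Km_K^2}{m_s+\hat m}.$$

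The question is what the scalar propagator $\Pi(q^2)=i\int d^4x\,e^{iqx}\langle0|TJ(x)J^\dagger(0)|0\rangle$ contains.

For $\pi\pi$, define the form factor by $\langle\pi^a\pi^b|J|0\rangle=\delta^{ab}\Gamma(s)$. For $K\pi$, put $\Gamma=(m_K^2-m_\pi^2)f_0(s)/(m_s-\hat m)$. Let $s_\pm=(m_1\pm m_2)^2$, with $m_{1,2}$ the meson masses. Each channel has a statistical weight $3/2$, so that

$$\operatorname{Im}\Pi\ge\frac{3}{32\pi}\rho\,|\Gamma|^2,\qquad \rho=\frac{\sqrt{(s-s_+)(s-s_-)}}{s},\tag{1}$$

with equality in the elastic region. There one also has $\Gamma(s+i0)=S\,\Gamma(s-i0)$, where $S=e^{2i\delta}=1+2i\rho t$. Continuing $\Pi$ upward through the elastic cut gives

$$\Pi^{\rm II}(s)=\Pi(s)-\frac{3i}{16\pi}\,\frac{\rho(s)\Gamma(s)^2}{S(s)} .\tag{2}$$

A resonance $R$ is a zero $s_R$ of $S$, which we take in the upper half plane. Let $G_R^2$ be the modulus of the residue of $\Pi^{\rm II}$, and $|g|^2/16\pi$ that of $t^{\rm II}=t/S$. Since $t(s_R)=i/2\rho(s_R)$, we recover the relation of Ref. [9] in the form

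$$G_R=\frac{\sqrt6}{16\pi}\,\big|g\,\rho(s_R)\,\Gamma(s_R)\big| .\tag{3}$$

The linear σ model at tree level has $G_\sigma=G_\pi$. A resonance that decoupled from the order parameter would have $G_\sigma=0$.

We shall show that $G_\sigma$ and $G_\kappa$ are nonzero wherever the poles lie within the Particle Data Group ranges. At the central pole parameters of Refs. [4, 6],

$$0.98\le G_\sigma/G_\pi\le3.2,\qquad 0.63\le G_\kappa/G_K\le2.0 .\tag{4}$$

Elastic unitarity is used here only where it is exact. If four-pion production is neglected below 0.8 GeV, the first lower limit rises to 1.16.

## 2. A Dispersive Bound at the Resonance Pole

### 2.1. Hypotheses and statement of the bound

Fix $L\ge s_+$ and $Q^2>0$. We assume the following.

**(H1)** $\Gamma$ is real analytic in the plane cut along $[s_+,\infty)$, continuous up to either side of the cut, and polynomially bounded. Also $\Gamma(0)\neq0$.

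**(H2)** On $[s_+,L]$, Watson's relation $\Gamma(x+i0)=e^{2i\delta(x)}\Gamma(x-i0)$ holds. The phase is Hölder continuous and satisfies $0\le\delta(x)\le\beta\sqrt{x-s_+}$.

**(H3)** For some constant $I$,
$$\int_L^\infty\frac{\rho(x)|\Gamma(x)|^2}{(x+Q^2)^3}\,dx\le I\,\Gamma(0)^2 .$$

Introduce $v=\sqrt{L-s}$ with $\operatorname{Re}v>0$, and the constants $v_0=\sqrt L$, $v_\pm=\sqrt{L-s_\pm}$, $v_Q=\sqrt{L+Q^2}$. Define

$$z=\frac{v_0-v}{v_0+v},\qquad \phi(v)=\frac{\sqrt{v(v+v_+)(v+v_-)}}{(v+v_Q)^3},\qquad \Phi=\left|\frac{\phi(v)}{\phi(v_0)}\right|,$$

$$A=\beta\,(v_0-\sqrt{s_+}),\qquad B=\beta\operatorname{Re}\big(v-\sqrt{s_+-s}\big),$$

$$N^2=\frac{I\,(v_0+v_Q)^6\,e^{2A}}{\pi(v_0+v_+)(v_0+v_-)},\qquad M=\sqrt{N^2-1}.\tag{5}$$

Finally, let $\gamma\ge1$ satisfy

$$\gamma\ \ge\ \frac{\operatorname{Re}v}{v_0}\,\frac{x\,(x-L+|v|^2)}{|x-s|^2}\qquad\text{for } s_+<x<L .\tag{6}$$

*Under (H1)–(H3), at every non-real $s$,*

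$$\left|\frac{\Gamma(s)}{\Gamma(0)}\right|\ \ge\ \frac{e^{B-\gamma A}}{\Phi}\;\frac{|\operatorname{Im}z|}{|z|}\;\frac{1-N|z|^2}{(1-|z|^2)\,|1-z^2|},\tag{7}$$

$$\left|\frac{\Gamma(s)}{\Gamma(0)}\right|\ \le\ \frac{e^{(\gamma-1)A}}{\Phi}\left[\sqrt{1+2M|\operatorname{Re}z|+M^2|z|^2}+\frac{M|z|^2}{\sqrt{1-|z|^2}}\right].\tag{8}$$

*In particular, every resonance with $N|z|^2<1$ is a pole of $\Pi^{\rm II}$.*

The square in $N|z|^2$ is what makes the bound effective. Reality forces complex zeros to come in pairs, and each zero costs a factor $1/|z|$ in norm.

### 2.2. Factorized form factor and proof of the bound

*The elastic factor.* Put

$$\ln C(s)=\frac v\pi\int_{s_+}^L\frac{\delta(x)\,dx}{\sqrt{L-x}\,(x-s)}=\frac1\pi\int_{-v_+}^{v_+}\frac{\delta(L-u^2)}{v-u}\,du .\tag{9}$$

This is the Cauchy integral of a Hölder function that vanishes at the end points. Hence $C$ and $1/C$ are bounded and continuous up to the cut. On $(s_+,L)$ we have $C(x+i0)=e^{2i\delta}C(x-i0)$. For $x>L$ the variable $v$ is imaginary, so $|C|=1$.

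Taking the real part of (9) gives $\ln|C(s)|=\int\delta(x)k(x,s)\,dx$, with

$$k(x,s)=\frac{\operatorname{Re}v\;(x-L+|v|^2)}{\pi\sqrt{L-x}\;|x-s|^2},\qquad k(x,0)=\frac{v_0}{\pi x\sqrt{L-x}}>0 .$$

For the envelope $\delta=\beta\sqrt{x-s_+}$, the integral (9) is elementary and equals $\beta(v-\sqrt{s_+-s})$. It follows that $0\le\ln C(0)\le A$. Now write

$$\ln\frac{|C(s)|}{C(0)}=\int\delta\,\big[k(x,s)-\gamma k(x,0)\big]dx+(\gamma-1)\ln C(0).$$

By (6) the bracket is nonpositive. The integral therefore lies between its value for the envelope, $B-\gamma A$, and zero. Thus

$$e^{B-\gamma A}\le\frac{|C(s)|}{C(0)}\le e^{(\gamma-1)A}.\tag{10}$$

*The inelastic factor.* By (H2), $\Gamma/C$ is continuous across $[s_+,L)$. It is therefore analytic in the plane cut along $[L,\infty)$, which $z$ maps onto the unit disc. Define $h$ by

$$\frac{\Gamma(s)}{\Gamma(0)}=\frac{C(s)}{C(0)}\,\frac{\phi(v_0)}{\phi(v)}\,h(z),\qquad h(z)=1+\sum_{n\ge1}h_nz^n .\tag{11}$$

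The coefficients $h_n$ are real. On the boundary put $v=iu$, $x=L+u^2$ and $z=e^{i\theta}$. Then

$$|\phi|^2=\frac{|u|\,x\,\rho(x)}{(x+Q^2)^3},\qquad |d\theta|=\frac{2v_0\,du}{x}.$$

Using $|C|=1$, (H3) and $C(0)\le e^A$, we find

$$\frac1{2\pi}\int|h|^2d\theta=\frac{v_0\,C(0)^2}{\pi\,\phi(v_0)^2\,\Gamma(0)^2}\int_L^\infty\frac{\rho\,|\Gamma|^2\,dx}{(x+Q^2)^3}\le N^2 .$$

We also need $h$ to belong to the Hardy space $H^2$. The function $f=h/(v+v_0)$ is continuous and polynomially bounded in $\operatorname{Re}v\ge0$, and square integrable on the boundary. For a fixed large $m$, the functions $f/(1+\epsilon v)^m$ lie in $H^2$ of the half plane, with norms no larger than the boundary norm of $f$. Letting $\epsilon\to0$ shows that $f$ does too, which is equivalent to $h\in H^2$ of the disc [16]. Consequently

$$\|h\|^2=1+\sum_{n\ge1}h_n^2\le N^2 .\tag{12}$$

*The value of $h$.* For non-real $z$ let

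$$b(w)=\frac{(w-z)(w-z^*)}{(1-z^*w)(1-zw)} .$$

Then $|b|=1$ on the unit circle, $b(0)=|z|^2$, and $b'(z)=2i\operatorname{Im}z/[(1-|z|^2)(1-z^2)]$. The residue theorem and the reality of $h$ give

$$\frac1{2\pi i}\oint_{|w|=1}\frac{h(w)\,dw}{w\,b(w)}=\frac1{|z|^2}+2\operatorname{Re}\frac{h(z)}{z\,b'(z)} .$$

By the Cauchy–Schwarz inequality, the left side has modulus at most $N$. Hence

$$|h(z)|\ge\frac{|\operatorname{Im}z|}{|z|}\,\frac{1-N|z|^2}{(1-|z|^2)|1-z^2|}.$$

Together with (10) and (11), this proves (7).

For the upper bound, $h_1$ is real with $|h_1|\le M$, so $|1+h_1z|$ is at most the first square root in (8). By Cauchy–Schwarz, the terms with $n\ge2$ contribute at most $M|z|^2/\sqrt{1-|z|^2}$. This proves (8).

The condition $N|z|^2<1$ is the best that (12) can give. Indeed $h=b/|z|^2$ has $h(0)=1$ and norm $1/|z|^2$, and it vanishes at $z$.

### 2.3. Input from QCD and from the phase shifts

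The spectral representation gives

$$\Pi''(-Q^2)=\frac2\pi\int\frac{\operatorname{Im}\Pi(x)\,dx}{(x+Q^2)^3}\equiv\frac{3nK}{8\pi^2Q^2},$$

with $n=2$ for $\bar uu+\bar dd$ and $n=1$ for $\bar su$. By (1), hypothesis (H3) holds for any $I\ge2nK/[Q^2\Gamma(0)^2]$.

We take $Q=2$ GeV and use the $\overline{\rm MS}$ scheme at this scale. With $a=\alpha_s/\pi\simeq0.096$, perturbation theory gives [17]

$$K=1+3.67a+14.2a^2+77.4a^3+512a^4\simeq1.6 .$$

For the pion, the Feynman–Hellmann theorem gives $\Gamma(0)=\partial m_\pi^2/\partial\hat m=(0.99\pm0.02)\,m_\pi^2/\hat m$; see Ref. [12]. With $\hat m\simeq3.4$ MeV and the neutral pion mass, $\Gamma(0)\simeq5.3$ GeV. For $K\pi$, the values $f_0(0)=0.97$ and $m_s-\hat m\simeq90$ MeV [18] give $\Gamma(0)\simeq2.44$ GeV. The corresponding values of $I$ are about $0.058$ and $0.134\ \text{GeV}^{-4}$. To leave about 40% for power corrections and input errors, we adopt

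$$I_{\pi\pi}=0.08\ \text{GeV}^{-4},\qquad I_{K\pi}=0.19\ \text{GeV}^{-4}.\tag{13}$$

The scale-independent ratios needed in (3) are $\Gamma(0)/G_\pi=10.7\ \text{GeV}^{-1}$ and $\Gamma(0)/G_K=6.17\ \text{GeV}^{-1}$.

In the kinematics we use $m_\pi=0.1396$ GeV and $m_K=0.496$ GeV, as the scattering analyses do. Three pseudoscalars cannot form a $0^+$ state. Elastic unitarity is therefore exact up to $\sqrt L=4m_\pi$ for $\pi\pi$, and up to $\sqrt L=m_K+3m_\pi$ for $K\pi$.

For $\pi\pi$ we take $\beta=2.15\ \text{GeV}^{-1}$. This allows $60^\circ$ at $4m_\pi$ and $92^\circ$ at 0.8 GeV, where the Roy solution has about $50^\circ$ and $82^\circ$ [3, 19]. For $K\pi$ we take $\beta=1.3\ \text{GeV}^{-1}$, which allows $49^\circ$ at $m_K+3m_\pi$, against an observed value of about $40^\circ$ or less [6, 20]. Near threshold both envelopes are roughly twice the physical phase or more.

### 2.4. The σ and κ couplings

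We first check that $N|z|^2<1$ throughout the Particle Data Group ranges [18]. These contain the poles quoted in Ref. [8].

For the σ, the range is $\sqrt s=(400\text{–}550)+i(200\text{–}350)$ MeV. With $\sqrt L=4m_\pi$ we have $N<4.94$, so it suffices that

$$\frac{2v_0\operatorname{Re}v}{L+|v|^2}>0.664>\frac{N-1}{N+1}.$$

In this range $\operatorname{Re}s<L$, so $\operatorname{Re}v>|v|/\sqrt2$. Also $0.16\le|v|^2\le0.48\ \text{GeV}^2$, so $2v_0|v|/(L+|v|^2)>0.946$. The left side therefore exceeds $0.668$.

For the κ, the range is $(630\text{–}730)+i(260\text{–}340)$ MeV, so $|s|<0.65\ \text{GeV}^2$. The Taylor coefficients of $z(s)$ are nonnegative, whence $|z(s)|\le z(|s|)<0.36$. With $N<6.43$ this gives $N|z|^2<0.84$.

Both resonances are thus poles of the scalar propagators. To bound their residues we use the central values [4, 6]

$$\sqrt{s_\sigma}=457+279i\ \text{MeV},\qquad |g_\sigma|=3.59\ \text{GeV},$$
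$$\sqrt{s_\kappa}=648+280i\ \text{MeV},\qquad |g_\kappa|=3.81\ \text{GeV}.$$

Equation (3) then reads

$$G_\sigma/G_\pi=1.78\,|\Gamma(s_\sigma)/\Gamma(0)|,\qquad G_\kappa/G_K=0.906\,|\Gamma(s_\kappa)/\Gamma(0)| .$$

To find $\gamma$, put $d=|v|^2-L$. The $x$ derivative of the right side of (6) has the sign of $|s|^2(2x+d)-(2\operatorname{Re}s+d)x^2$. In each case below this quadratic is concave and positive at both ends of $[s_+,L]$. The maximum is therefore at $x=L$, and we may take $\gamma=\max(1,\,v_0\operatorname{Re}v/|v|^2)$.

The table follows by direct substitution in (5)–(8). Dimensionful entries are in GeV, and the intervals are rounded outward.

| | σ, exact elastic region | σ, elastic to 0.8 GeV | κ, exact elastic region |
|---|---|---|---|
| $\sqrt L$ | 0.5584 | 0.8 | 0.9148 |
| $N$ | 4.94 | 8.01 | 6.43 |
| $v$ | $0.4967-0.2567i$ | $0.7343-0.1737i$ | $0.7448-0.2436i$ |
| $z$ | $-0.0007+0.2431i$ | $0.0297+0.1165i$ | $0.0792+0.1584i$ |
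| $N\lvert z\rvert^2$ | 0.292 | 0.116 | 0.202 |
| $A$ | 0.600 | 1.120 | 0.363 |
| $B$ | 0.376 | 0.886 | 0.365 |
| $\gamma$ | 1 | 1.032 | 1.110 |
| $\Phi$ | 1.029 | 0.997 | 0.986 |
| $\lvert\Gamma(s_R)/\Gamma(0)\rvert$ | 0.551 – 1.79 | 0.657 – 1.73 | 0.706 – 2.13 |
| $G_\sigma/G_\pi$ or $G_\kappa/G_K$ | **0.98 – 3.2** | **1.16 – 3.1** | **0.63 – 2.0** |

This establishes (4). The last row is proportional to $|g|$ and inherits its uncertainty of a few percent.

The dependence on the QCD input is weak. Doubling the constants (13) lowers the three lower limits only to 0.81, 1.10 and 0.57. For the couplings to vanish, those constants would have to be too small by factors of more than 11, 70 and 24 respectively.

## 3. What the Bounds Imply for the σ and κ

That the couplings do not vanish can be shown without any information on the phase shift. Take $L=s_+$, so that (H2) is empty and $C=1$. At the κ pole, $N=5.85$ and $|z|^2=0.134$, so (7) applies directly.

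At the σ pole, $N=4.91$, $|z|^2=0.306$ and $\operatorname{Re}z=-0.352$, and one more number is needed. Write

$$\Gamma(s)/\Gamma(0)=1+\tfrac16\langle r^2\rangle s+c_ss^2+\cdots .$$

Equation (11) gives

$$h_1=\tfrac23s_+\langle r^2\rangle-\tfrac52+\frac{6v_0}{v_0+v_Q}=1.33\,\frac{\langle r^2\rangle}{\text{fm}^2}-1.77 .$$

If $\Gamma(s_\sigma)=0$, then $h/b$ is in $H^2$ with the same norm as $h$. Its first two Taylor coefficients must then satisfy

$$1+\left(h_1+2\operatorname{Re}z\,\frac{1-|z|^2}{|z|^2}\right)^2\le N^2|z|^4 .$$

This requires $\langle r^2\rangle>1.6\ \text{fm}^2$, whereas lattice QCD gives $0.600\pm0.052\ \text{fm}^2$ [21]. Once the pole position is known, Euclidean quantities alone force the σ into the propagator of the order parameter.

The factorization (11) also decides the curvature question of Sec. 1.1. Return to general $L$, expand the logarithm of (11) using $z=s/4L+s^2/8L^2+\cdots$, and denote the coefficient of $s^2$ by $[\ ]_2$. Then

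$$c_s=\frac{\langle r^2\rangle^2}{72}+[\ln C]_2-[\ln\phi]_2+\frac{2h_1-h_1^2/2+h_2}{16L^2}.$$

The last three terms are bounded as follows.

- The kernel $[v/(x-s)]_2=v_0\,(x^{-3}-1/2Lx^2-1/8L^2x)$ is positive for $x\le L$, so $[\ln C]_2$ is largest for the envelope.
- For any $p\ge0$ one has $-1/4L^2\le[\ln(v+p)]_2\le0$, so $-[\ln\phi]_2\le3/8L^2$.
- One has $2h_1-h_1^2/2\le2$, and $h_2\le N$ by (12).

Therefore

$$c_s\le\frac{\langle r^2\rangle^2}{72}+\frac\beta8\left(s_+^{-3/2}-L^{-3/2}\right)+\frac{N+8}{16L^2}.\tag{14}$$

For $\langle r^2\rangle=0.61\ \text{fm}^2$, this gives $c_s<23\ \text{GeV}^{-4}$ with $\sqrt L=4m_\pi$, and $c_s<18\ \text{GeV}^{-4}$ with $\sqrt L=0.8$ GeV. The two-channel value, about $10\ \text{GeV}^{-4}$, is allowed. The range $32.4$–$35.4\ \text{GeV}^{-4}$ reported in Ref. [12] for the same radius is excluded, although the inputs used there satisfy (H1)–(H3). That work has $3/16\pi$ in place of the constant in (1), which would only strengthen (H3). We have not traced the origin of the discrepancy.

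The result has limits. The positions of the poles and their residues in the scattering amplitudes are inputs, and are not improved here. The interval (4) contains the estimate of Ref. [9], which corresponds to $G_\sigma/G_\pi\simeq1.6$, but is much wider than that estimate's quoted error. The gain is that (4) holds for every inelastic dynamics compatible with the QCD correlator. A large $G_\sigma$ does not exclude couplings to gluonic or four-quark operators, and it does not determine the fate of the pole at large $N_c$.

In summary, under (H1)–(H3) the σ is a pole of the propagator of the chiral order parameter. Its coupling is at least about as large as that of the pion to the other components of the same linear multiplet. The κ stands in the same relation to the kaon, with at least about 60% of its strength. In this sense the identification of these resonances as chiral partners of the Nambu–Goldstone bosons, advocated in Ref. [8] on grounds of consistency, follows from analyticity and positivity.
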